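# A short proof that biharmonic polynomials have arbitrarily deep nests of nodal loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Serrano, Koirala and Logunov proved that the zero set of a biharmonic polynomial in the plane can contain any number of nested smooth loops. We give a short, self-contained proof that produces all the loops at once, with no induction, rescaling or barrier computation. The same argument realizes every finite nesting pattern, in every dimension.

## 1. Introduction

A function $u$ is *biharmonic* if $\Delta^2u=0$. Jordan curves $\gamma_1,\dots,\gamma_n$ are *nested* if each lies in the bounded domain enclosed by the next.

Logunov and Nadirashvili asked whether the zero set of a biharmonic function on $\mathbb R^2$ can contain two nested loops. The question is related to the failure of the Boggio–Hadamard conjecture. Koirala [K] found an example of degree 8, and Gómez-Serrano, Koirala and Logunov, with essential contributions from B. Georgiev, proved the following.

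**Theorem 1** ([GKL]). *For every $n\ge1$ there is a nonzero real biharmonic polynomial $u$ on $\mathbb R^2$ whose zero set contains $n$ nested smooth loops. Moreover, $\nabla u\neq0$ at every zero of $u$.*

The proof in [GKL] is the only earlier one I know. It introduces the polynomials
$$(1-|z|^2)\operatorname{Re}z^M+\frac{\eta}{8(1+\eta)^{M/2}}\operatorname{Re}z^{2M}$$
and computes their sign on the oscillating curves $r^2=1+\eta\cos M\theta$. A rescaling lemma then allows one such curve to be added at a time, by an induction with $M_{k+1}=2M_k+3$. Finally, Sard's theorem turns alternating signs into nodal loops.

**What is new.** We keep that last step and replace everything before it by one observation. If $P$ and $Q$ are harmonic, then $P+yQ$ is biharmonic, and $Q$ has no effect on its values on the real axis. So we use closed curves that *run along the real axis for a while*. The function $P$ sets the sign on the real segments. The function $Q$ only has to set the sign on the remaining pieces. These are disjoint arcs that enclose nothing, so the maximum principle is no obstacle.

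Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, extends the result to all nesting patterns and dimensions, and shows that the degree can be taken exponential in $n$, as in [GKL].

**Credit.** The form $P+yQ$ is classical and goes back to Almansi. The lemma below is an easy case of Runge's theorem, and we include its proof by Runge's method of moving poles. Runge-type theorems have been used before to prescribe level sets [EP] and to place double nests side by side [K]. They do not apply directly to a union of nested curves, whose complement is disconnected. For related work on approximation on sets with disconnected complement, not used here, see [CPF].

## 2. Proof of Theorem 1

Write $z=x+iy$. For $k=0,\dots,n$ let
$$A_k=\{|z|=3k+1,\ y\ge0\},\qquad B_k=\{|z|=3k+2,\ y\le0\}.$$
Join these two semicircles by the two real segments $3k+1\le|x|\le3k+2$ to form a Jordan curve $\Gamma_k$. The curves $\Gamma_0,\dots,\Gamma_n$ are nested.

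Let $K$ be the union of all the semicircles, without the segments. The semicircles lie on distinct concentric circles, each of which can be crossed through its missing half. Hence $\mathbb C\setminus K$ is connected.

**Lemma** (Runge). *Every function on $K$ that is constant on each semicircle is a uniform limit of polynomials in $z$.*

*Proof.* Such limits form a closed algebra $\mathcal A\subset C(K)$. By the geometric series, $(z-a)^{-1}\in\mathcal A$ for large $|a|$. If $(z-a)^{-1}\in\mathcal A$ and $|b-a|<\operatorname{dist}(a,K)$, then also
$$(z-b)^{-1}=\sum_{j\ge0}(b-a)^j(z-a)^{-j-1}\in\mathcal A .$$
Moving the pole along paths in $\mathbb C\setminus K$ and taking products, we see that $\mathcal A$ contains every rational function with no pole on $K$. For non-integer $\rho>0$ it therefore contains $\lim_{N\to\infty}(1+(z/\rho)^N)^{-1}$, the indicator function of $K\cap\{|z|<\rho\}$. These indicators span the functions in question. ∎

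**Alternating signs.** By the lemma, there is a polynomial $q(z)$ such that $\operatorname{Re}q$ has sign $(-1)^k$ on $A_k$ and the opposite sign on $B_k$, for every $k$. Put
$$p(z)=\prod_{j=1}^n(9j^2-z^2),\qquad v_T=\operatorname{Re}p+T\,y\operatorname{Re}q\qquad(T>0).$$
The polynomial $v_T$ is biharmonic, because $\Delta v_T=2T\,\partial_y\operatorname{Re}q$ is harmonic. Moreover:

- at the real points of $\Gamma_k$, we have $y\operatorname{Re}q=0$, and $p$ has sign $(-1)^k$;
- at all other points of $\Gamma_k$, the function $y\operatorname{Re}q$ has sign $(-1)^k$.

So the relatively open sets $\{z\in\Gamma_k:(-1)^kv_T(z)>0\}$ increase with $T$ and cover $\Gamma_k$. By compactness, we can fix $T$ so large that $v=v_T$ satisfies
$$(-1)^kv>0\quad\text{on }\Gamma_k,\qquad k=0,\dots,n.\tag{1}$$

**From signs to loops.** This step is as in [GKL]; we spell out the topology. By Sard's theorem, choose a regular value $c$ of both $v$ and $y\mapsto v(iy)$, so close to $0$ that $u=v-c$ still satisfies (1). For $1\le k\le n$, the zeros of $u$ between $\Gamma_{k-1}$ and $\Gamma_k$ form a compact smooth 1-manifold without boundary, that is, finitely many disjoint smooth loops.

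On the segment of the positive imaginary axis from $\Gamma_{k-1}$ to $\Gamma_k$, the zeros of $u$ are simple, and by (1) their number is odd. Hence one of the loops, $\gamma_k$, crosses this segment an odd number of times, and so separates $\Gamma_{k-1}$ from $\Gamma_k$. The loops $\gamma_1,\dots,\gamma_n$ are therefore nested. This proves Theorem 1. ∎

## 3. Two complements

### 3.1. Every nesting pattern, in every dimension

Every finite nesting pattern (that is, every finite rooted forest) is realized by disjoint round spheres with centres on a line. The next theorem therefore shows that every such pattern occurs among the compact nodal components of a biharmonic polynomial.

**Theorem 2.** *Let $m\ge2$, and let $S_1,\dots,S_N\subset\mathbb R^m$ be disjoint round spheres with centres on the hyperplane $H=\{x_m=0\}$. Let $\varepsilon>0$ be so small that their closed $\varepsilon$-neighbourhoods are disjoint spherical shells. Then there is a biharmonic polynomial whose zero set is nonsingular and has, inside each shell, a compact component separating the two boundary spheres of that shell.*

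In place of the lemma we use Walsh's theorem ([W]; see [AG, §2.6]): *if $E\subset\mathbb R^m$ is compact and $\mathbb R^m\setminus E$ is connected, then every function harmonic near $E$ is a uniform limit on $E$ of harmonic polynomials.*

*Proof.* A *stepped sphere* consists of a closed upper hemisphere, a concentric closed lower hemisphere of a different radius, and the flat ring in $H$ joining their rims. Let $r_j$ be the radius of $S_j$, and let $\delta=\varepsilon/3$. Take two stepped spheres concentric with $S_j$. The first has radii $r_j-2\delta$ and $r_j-\delta$ and is labelled $-$. The second has radii $r_j+\delta$ and $r_j+2\delta$ and is labelled $+$.

The rings are disjoint, and their union is a compact subset of $H$, so it has connected complement. The hemispheres lie on pairwise disjoint spheres, so their union also has connected complement. Walsh's theorem, applied to locally constant functions, gives harmonic polynomials $P$ and $Q$ such that:

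- $P$ has the labelled sign on each ring;
- $Q$ has the labelled sign on each upper hemisphere and the opposite sign on each lower one.

As in Section 2, for large $T$ the biharmonic polynomial $v=P+Tx_mQ$ has the labelled sign on each stepped sphere. Subtract a small constant that is a regular value of $v$ and of its restrictions to the vertical lines through the centres. In each shell, some component of the zero set between the two stepped spheres crosses the segment joining their north poles an odd number of times. By the Jordan–Brouwer theorem, this compact hypersurface separates the two stepped spheres, and hence the two boundary spheres of the shell. ∎

In particular, the loops in Theorem 1 can be placed in arbitrarily thin neighbourhoods of any $n$ prescribed concentric circles. By contrast, an exactly circular nodal loop cannot enclose another nodal loop [K, §1].

### 3.2. The degree

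Theorem 1 makes no claim about the degree, but [GKL] remark that their construction gives depth $c\log d$ in degree $d$. Ours does too, although with a smaller $c$ and without a closed formula for $q$.

**Proposition 3.** *In Section 2 one can take $\deg u\le C^n$, where $C$ is an absolute constant.*

*Proof.* Put $R=3n+2$, and let $f=(-1)^k$ on $A_k$ and $f=-(-1)^k$ on $B_k$. Any polynomial $q$ with $|q-f|<1$ on $K$ will serve in Section 2. Suppose that there is none of degree at most $d$. By the Hahn–Banach theorem, there is a complex measure $\mu$ on $K$ of total variation $1$ that annihilates $1,z,\dots,z^d$ and satisfies $|\int f\,d\mu|\ge1$. The function
$$F(w)=\int\frac{d\mu(z)}{w-z}$$
is holomorphic off $K$, and $|F(w)|\le1/\operatorname{dist}(w,K)$. Expanding in powers of $z/w$ gives $|F(w)|\le2^{-d}$ for $|w|\ge2R$.

Let $|a|\in\{\frac12,\frac32,\dots,R+\frac12\}$. Join $a$ to the circle $|w|=2R+\frac12$ as follows. Travel along circles of half-integer radius, and cross each circle of integer radius $\ell$ radially: at argument $-1/\ell$ if that circle carries some $A_k$, and at argument $1/\ell$ otherwise. This path has length at most $\pi(R+\frac12)+8R\le12R$. Its distance from $K$ exceeds $\frac13$, because $(\ell-\frac12)\sin\frac1\ell\ge\frac12\sin1>\frac13$.

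For $w$ on the path we thus have $|F|\le12$ on the disc of radius $\frac14$ about $w$. Put
$$M(w)=\tfrac1{12}\max_{|\zeta-w|\le1/16}|F(\zeta)|.$$
Hadamard's three-circles theorem, with radii $\frac1{16},\frac18,\frac14$, gives $M(w')\le M(w)^{1/2}$ whenever $|w'-w|\le\frac1{16}$. Starting from the outer end of the path, we reach $a$ in at most $192R$ such steps. Hence
$$|F(a)|\le12\tau,\qquad\text{where }\tau=2^{-d/2^{192R}}.$$

For half-integer $\rho$, Cauchy's formula gives $\mu(\{|z|<\rho\})=\frac1{2\pi i}\oint_{|w|=\rho}F\,dw$. So the $\mu$-measure of each semicircle has modulus at most $24R\tau$. There are at most $R$ semicircles, and therefore $1\le|\int f\,d\mu|\le24R^2\tau$. This means that
$$d\le2^{192R}\log_2(24R^2).$$
For any larger $d$, a suitable $q$ of degree at most $d$ exists. Since $\deg u\le\max(2n,\,1+\deg q)$, the proposition follows. ∎

## References

[AG] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, London, 2001.

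[CPF] J. J. Carmona, P. V. Paramonov and K. Yu. Fedorovskiy, *On uniform approximation by polyanalytic polynomials and the Dirichlet problem for bianalytic functions*, Sb. Math. 193 (2002), 1469–1492.

[EP] A. Enciso and D. Peralta-Salas, *Submanifolds that are level sets of solutions to a second-order elliptic PDE*, Adv. Math. 249 (2013), 204–249.

[GKL] J. Gómez-Serrano, R. Koirala and A. Logunov, *Nested nodal loops of biharmonic functions*, arXiv:2605.18699 (2026).

[K] R. Koirala, *Nested nodal loops for sums of Laplace eigenfunctions*, arXiv:2605.18705 (2026).

[W] J. L. Walsh, *The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions*, Bull. Amer. Math. Soc. 35 (1929), 499–544.
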